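\documentclass[abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand\Acal{\mathcal{A}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\AUT{\mathrm{AUT}}
\newcommand\SAW{\mathrm{SAW}}

\title{Self-avoiding walks and multiple context-free languages without tree decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehner and Lindorfer proved two theorems about self-avoiding walks on a connected, locally finite, quasi-transitive graph. If every end is thin, then the generating function of these walks is algebraic. If the graph carries a deterministic quasi-transitive edge-labelling, then the labels of the walks form a $k$-multiple context-free language precisely when no end has size greater than $2k$.

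We give short proofs of both theorems in full generality. The recursion for self-avoiding walks comes from the components of complements of balls, one uncrossing step and one exchange lemma. The bound on the size of the ends comes from pumping along a geodesic ray. Tree decompositions, accessibility and the classification of automorphisms are not used.
\end{abstract}

\section{Introduction}

A \emph{self-avoiding walk} (SAW) is a walk that never returns to a vertex. Given a graph $G$ with a root $o$, let $c_n(o)$ count the SAWs with $n$ edges that start at $o$, and put
\[
F_{\SAW,o}(z)=\sum_{n\ge1}c_n(o)z^n .
\]
Suppose that $G$ is connected, locally finite and \emph{quasi-transitive}, meaning that its automorphism group has finitely many orbits on the vertices. Then $c_n(o)^{1/n}$ tends to a limit $\mu(G)$, the \emph{connective constant} \cite{Ham}. Exact results about $F_{\SAW,o}$ and $\mu(G)$ are rare; see \cite{MS} for background. Most of them concern graphs that resemble a line or a tree, such as the one-dimensional lattices of Alm and Janson \cite{AJ} and the free products of Gilch and M\"uller \cite{GM}.

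The resemblance can be measured by ends. The \emph{size} of an end is the largest number of disjoint rays in it, and the end is \emph{thin} if this number is finite. The first theorem of Lehner and Lindorfer \cite{LL} is the following.

\begin{thm}\label{thm:alg}
Let $o$ be a vertex of a simple, locally finite, connected, quasi-transitive graph $G$. If every end of $G$ is thin, then $F_{\SAW,o}$ is algebraic over $\Q$, and $\mu(G)$ is an algebraic number.
\end{thm}

For the second theorem, let each directed edge $e$ carry a label $\ell(e)$ from a finite alphabet $\Sigma$. The labelling is \emph{deterministic} if the edges leaving any one vertex have distinct labels. It is \emph{quasi-transitive} if the group $\AUT(G,\ell)$ of label-preserving automorphisms has finitely many orbits on the vertices. Reading the labels along all SAWs of positive length from $o$ gives a language $L_{\SAW,o}\subseteq\Sigma^*$. Lindorfer and Woess \cite{LW} determined when it is regular or context-free, and \cite{LL} locates it in the hierarchy of multiple context-free languages of Seki et al.\ \cite{Seki}.

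\begin{thm}\label{thm:lang}
Let $o$ be a vertex of a simple, locally finite, connected graph $G$ with a deterministic quasi-transitive edge-labelling.
\begin{enumerate}[label=(\roman*)]
\item For each $k\ge1$, the language $L_{\SAW,o}$ is $k$-multiple context-free if and only if no end of $G$ has size greater than $2k$.
\item The language $L_{\SAW,o}$ is multiple context-free if and only if every end of $G$ is thin.
\end{enumerate}
\end{thm}

For Cayley graphs the condition in (ii) is known to characterise the virtually free groups; see \cite{Woess,TW}.

The proofs in \cite{LL} rest on the accessibility theorem of Thomassen and Woess \cite{TW} and on invariant tree decompositions that distinguish all ends efficiently \cite{DK,HLMR}. A SAW is encoded by a consistent configuration on the decomposition tree, and is recovered by contracting edges of the tree. The later work of Lehner, Lindorfer and Panagiotis \cite{LLP} also uses tree decompositions and configurations. The purpose of this paper is to prove Theorems~\ref{thm:alg} and~\ref{thm:lang} without this machinery. There are three changes.

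First, a grammar does not need an invariant decomposition. It needs finitely many edge sets with small boundary, each of which splits into a finite set and translates of sets from the same list. In Section~\ref{sec:cones} we obtain these by uncrossing inside the cones of Muller and Schupp \cite{MuS}.

Second, we never glue local data over a tree. As in \cite{AJ,LL}, we record how a walk meets a boundary, but we only have to check that two families of paths with the same record are interchangeable. This is done in Section~\ref{sec:systems}. It yields Theorem~\ref{thm:alg} in Section~\ref{sec:gf} and the grammar in Section~\ref{sec:upper}.

Third, the converse in Section~\ref{sec:lower} treats thin and thick ends together. We keep the spiral walks of \cite{LW,LL}, with a shorter construction, and use them to show that every periodic double ray is cut by $2k$ vertices. Pumping then transfers this to geodesic rays.

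Several auxiliary lemmas are known. We give their sources where they occur and include their proofs, so that the argument depends only on classical results and on the standard facts listed in Section~\ref{sec:basics}.

\section{Background}\label{sec:basics}

\subsection{Graphs and ends}

Throughout, $G$ is a simple, locally finite, connected graph with root $o$, and $\Gamma$ is a group of automorphisms with finitely many orbits on $V(G)$. If $G$ is labelled, we take $\Gamma=\AUT(G,\ell)$. Under a deterministic labelling a walk is determined by its first vertex and its label, so in that case $\Gamma$ acts freely on $V(G)$.

We write $d$ for the graph distance, $B(v,n)$ for the closed ball of radius $n$ around $v$, and $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A \emph{ray} or \emph{double ray} is a one-way or two-way infinite SAW. A finite or infinite walk $(v_i)$ is \emph{geodesic} if $d(v_i,v_j)=\abs{i-j}$ for all $i,j$.

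A set $S$ of vertices \emph{separates} two vertices, or two connected sets, if they lie in different components of $G-S$. We call $S$ a \emph{minimal separator} if it is inclusion-minimal among the sets separating some pair of vertices $a,b$. A finite set that separates two connected sets contains a minimal separator that does so.

Two rays belong to the same \emph{end} if, for every finite $S$, they have tails in the same component of $G-S$. For an end $\omega$ this component is denoted by $C(S,\omega)$. Besides Menger's theorem and K\H{o}nig's lemma we use the following standard facts; see \cite[Chapter~8]{Diestel} and \cite[Section~2.1]{LW}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} (Menger's theorem for ends, \cite{Halin65}.) If $\omega$ has finite size $m$ and $K\subseteq V(G)$ is finite, then there is a set $S$ of at most $m$ vertices such that $K$ is disjoint from $S\cup C(S,\omega)$.
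\item\label{G2} (Compactness of $G$ together with its ends.) If a finite set $S_\omega$ is given for each end $\omega$, then finitely many of the components $C(S_\omega,\omega)$ cover all but finitely many vertices.
\item\label{G3} Every end contains a geodesic ray starting at $o$.
\end{enumerate}

The next lemma is essentially \cite[Proposition~4.2]{TW}.

\begin{lem}\label{lem:sep}
For each $m$, the minimal separators with at most $m$ vertices form finitely many $\Gamma$-orbits. In particular their diameters are bounded.
\end{lem}

\begin{proof}
In any graph, two given vertices $a,b$ have only finitely many minimal separators of size at most $m$. This is clear if $m=0$ or if there is no $a$--$b$ path. Otherwise each such separator $S$ contains a vertex $v$ of a fixed $a$--$b$ path, and $S\setminus\{v\}$ separates $a$ from $b$ minimally once $v$ is deleted, so induction on $m$ applies.

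If $S$ separates $a$ from $b$ minimally in $G$, then each vertex of $S$ has neighbours in the components of both $a$ and $b$. Hence $S$ also separates two vertices at distance~$2$ minimally, and there are finitely many orbits of such pairs.
\end{proof}

\subsection{Multiple context-free languages}

A \emph{$k$-multiple context-free grammar} has finitely many non-terminals, each with a \emph{rank} in $\{1,\dots,k\}$, a start symbol of rank~$1$, and finitely many rules
\[
\nu(\alpha_1,\dots,\alpha_r)\leftarrow\bigl(\nu_i(\xi_{i,1},\dots,\xi_{i,r_i})\bigr)_{i\in I}.
\]
Here $I$ is finite and possibly empty, the non-terminals $\nu$ and $\nu_i$ have ranks $r$ and $r_i$, and the $\alpha_j$ are words in letters of $\Sigma$ and the variables $\xi_{i,j}$. Each variable occurs at most once in $\alpha_1\cdots\alpha_r$. If each $\nu_i$ derives an $r_i$-tuple of words, then the \emph{head} $\nu$ derives the $r$-tuple obtained by substituting these words for the variables. A derivation is recorded by a finite \emph{derivation tree} whose vertices are labelled by rules.

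The words derived by the start symbol form a \emph{$k$-multiple context-free language} ($k$-MCFL). The grammar is \emph{unambiguous} if each of these words has only one derivation tree. A language is \emph{multiple context-free} if it is a $k$-MCFL for some $k$. We need three facts from \cite{Seki}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Every $k$-MCFL has a $k$-multiple context-free grammar in which each variable of a rule occurs exactly once in $\alpha_1\cdots\alpha_r$.
\item\label{M2} The $k$-MCFLs are closed under homomorphisms, inverse homomorphisms and intersection with regular languages.
\item\label{M3} For every infinite $k$-MCFL there are words $x_i,y_i$, with some $y_i$ non-empty, such that $x_1y_1^jx_2\cdots x_{2k}y_{2k}^jx_{2k+1}$ belongs to the language for all $j\ge0$.
\end{enumerate}

\section{Cones and edge sets with small boundary}\label{sec:cones}

In this section all ends of $G$ are thin. A \emph{cone} is a component of $G-B(o,n)$ for some $n\ge0$. The first two lemmas belong to the known theory of tree-like graphs \cite{Woess,TW,KM}; the first is a form of Manning's bottleneck property \cite{Manning}.

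\begin{lem}\label{lem:neck}
There is $\rho\ge0$ such that, for every geodesic $(v_{-\rho-1},\dots,v_{\rho+1})$, the ball $B(v_0,\rho)$ separates $v_{-\rho-1}$ from $v_{\rho+1}$.
\end{lem}

\begin{proof}
Call a geodesic $(v_{-\rho-1},\dots,v_{\rho+1})$ \emph{bad} if the conclusion fails for it. For $\rho\ge1$, deleting both endpoints of a bad geodesic leaves a bad geodesic. Suppose that bad geodesics exist for every $\rho$. Move their midpoints into a finite set of orbit representatives and apply K\H{o}nig's lemma. This gives a geodesic double ray $(v_i)_{i\in\Z}$ all of whose segments $(v_{-\rho-1},\dots,v_{\rho+1})$ are bad. Its two tails therefore lie in the same end.

Let $m$ be the size of this end, and let $D$ bound the diameters of the minimal separators of size at most $m$. By \ref{G1}, one of these separators separates $\{v_{-D},\dots,v_D\}$ from a component containing both tails. It must contain some $v_i$ with $i<-D$ and some $v_j$ with $j>D$, so its diameter exceeds $D$, a contradiction.
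\end{proof}

\begin{lem}\label{lem:cones}
Up to the action of $\Gamma$ there are only finitely many cones. Moreover, the sizes of the ends of $G$ are bounded.
\end{lem}

\begin{proof}
For each $n$ the graph $G-B(o,n)$ has finitely many components, so consider a component $C$ with $n>2\rho$. Take a geodesic of length $n+1$ from $o$ to $C$, and let $v$ be its vertex at distance $n-\rho$ from $o$. All vertices of $B(v,\rho)$ have distance between $n-2\rho$ and $n$ from $o$. By Lemma~\ref{lem:neck}, applied to the last $2\rho+2$ edges of the geodesic, this ball separates $o$ from $C$.

Every $x\in N(C)$ has distance $n$ from $o$. A geodesic from $o$ to $x$ meets $B(v,\rho)$, and does so at most $2\rho$ steps before $x$. Thus $N(C)\subseteq B(v,3\rho)$. Up to $\Gamma$ this leaves finitely many possibilities for $N(C)$, and hence for the component $C$ of $G-N(C)$.

Finitely many disjoint rays of an end $\omega$ all start in some ball $B(o,n)$, so they all meet $N(C)$ for the cone $C=C(B(o,n),\omega)$. As $\abs{N(C)}$ is bounded, so is the size of $\omega$.
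\end{proof}

The set $N(C)$ may be much larger than the size of any end. To get the optimal rank we split the cones further. For a set $F$ of undirected edges, the \emph{boundary} $\partial F$ consists of the vertices incident both with an edge in $F$ and with an edge outside $F$. We have the familiar inequality
\begin{equation}\label{eq:uncross}
\abs{\partial(A\setminus B)}+\abs{\partial(B\setminus A)}\le\abs{\partial A}+\abs{\partial B}.
\end{equation}
Indeed, a vertex counted on the left lies in $\partial A\cup\partial B$, and a vertex counted twice lies in $\partial A\cap\partial B$. For a set $C$ of vertices, let $E(C)$ be the set of edges with at least one endpoint in $C$. Then $\partial E(C)\subseteq N(C)$.

\begin{pro}\label{pro:split}
Suppose that every end has size at most $m$. Then there is a family $\Acal$ of edge sets, consisting of finitely many $\Gamma$-orbits, with the following properties.
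\begin{enumerate}[label=(\roman*)]
\item $\abs{\partial A}\le m$ for all $A\in\Acal$.
\item Let $F$ be an edge set and let $T\supseteq\partial F$ be a finite set of vertices. Then $F$ is a disjoint union of a finite set and finitely many sets $A_i\in\Acal$ none of whose edges has an endpoint in $T$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $C$ be a cone. By \ref{G1}, choose for each end $\omega$ a set $S_\omega$ of at most $m$ vertices such that $C(S_\omega,\omega)$ avoids $N(C)$. Each of these components is contained in $C$ or disjoint from it. By \ref{G2}, the edge sets $E(C(S_\omega,\omega))$ of finitely many components contained in $C$ cover all but finitely many edges of $E(C)$.

So there is a finite family of subsets of $E(C)$, each with at most $m$ boundary vertices, that covers all but finitely many edges of $E(C)$. Take such a family with the fewest intersecting pairs. If two members $A$ and $B$ intersected, then by \eqref{eq:uncross} we could replace $A$ by $A\setminus B$ or $B$ by $B\setminus A$. This would keep the union and reduce the number of intersecting pairs. Hence the members are disjoint.

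Choose such a family for one cone in each of the finitely many classes from Lemma~\ref{lem:cones}, and let $\Acal$ consist of all translates of the chosen sets. Then (i) holds, and for every cone $C$ the set $E(C)$ is a disjoint union of a finite set and finitely many members of $\Acal$.

For (ii), take $n$ with $T\subseteq B(o,n-1)$. As $C$ ranges over the components of $G-B(o,n)$, the sets $E(C)$ are disjoint and cover all but finitely many edges of $G$. None of their edges has an endpoint in $T$. Since $C$ is connected and avoids $\partial F$, each $E(C)$ is contained in $F$ or disjoint from it. Splitting those contained in $F$ proves (ii).
\end{proof}

\section{Path systems}\label{sec:systems}

Let every end have size at most $m$, where $m\ge1$, and fix $\Acal$ as in Proposition~\ref{pro:split}. The \emph{regions} are the pairs $(A,\partial A)$ with $A\in\Acal$, together with the \emph{root region} $(E(G),\{o\})$.

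A \emph{path system} in a region $(F,T)$ is a tuple $p=(p_1,\dots,p_r)$ of $r\ge1$ vertex-disjoint SAWs of positive length with edges in $F$, such that all $2r$ endpoints lie in $T$, except possibly the last vertex of $p_r$. Since $2r-1\le\abs T$, we have
\begin{equation}\label{eq:rank}
r\le\lceil m/2\rceil .
\end{equation}
The path systems in the root region are exactly the SAWs of positive length from $o$. The \emph{type} of $p$ consists of
\begin{itemize}
\item the ordered list of the $2r$ endpoints, with the last one replaced by $*$ if it is not in $T$, and
\item the set of all vertices of $T$ visited by $p$.
\end{itemize}

Choose one representative from each orbit of $\Acal$. For every $A\in\Acal$ fix an element of $\Gamma$ taking $A$ to its representative, and use it to identify the path systems in the two regions. This preserves lengths and labels. A \emph{state} $\nu$ is a representative region, or the root region, together with a type that occurs in it. We write $\Pcal(\nu)$ for the corresponding set of path systems, and call their common number $r$ of walks the \emph{rank} of $\nu$. There are finitely many states.

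For each representative region $(F,T)$, and for the root region, fix a partition
\[
F=F_0\sqcup A_1\sqcup\dots\sqcup A_n
\]
as in Proposition~\ref{pro:split}(ii), with $F_0$ finite. Given a path system $p$ in $(F,T)$, let $p^i$ list, in order of traversal, the maximal subwalks of positive length that have all their edges in $A_i$. These subwalks are disjoint and avoid $T$. So each of their endpoints is either the last vertex of $p_r$ or an inner vertex of some $p_j$, and in the latter case it lies in $\partial A_i$. Thus $p^i$, if non-empty, is a path system in $(A_i,\partial A_i)$.

Write $p_1,\dots,p_r$ as sequences of directed edges, and replace the $j$-th walk of $p^i$ by a variable $\xi_{i,j}$, for all $i$ and $j$. This gives words $\alpha_1,\dots,\alpha_r$ in edges of $F_0$ and variables. The \emph{pattern} of $p$ consists of these words, the set $I$ of indices $i$ for which $p^i$ is non-empty, and the states $\nu_i$ of the $p^i$ for $i\in I$.

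There are finitely many patterns, because no edge or variable is repeated. All edges of $p$ incident with $T$ lie in $F_0$. Consequently every pattern contains at least one edge, and the pattern of $p$ determines the type of $p$. We write $\Pi(\nu)$ for the set of patterns of the members of $\Pcal(\nu)$.

\begin{lem}\label{lem:exchange}
For every pattern $\pi$, the map $p\mapsto(p^i)_{i\in I}$ is a bijection from the path systems with pattern $\pi$ onto $\prod_{i\in I}\Pcal(\nu_i)$.
\end{lem}

\begin{proof}
The map is injective, since $p$ is recovered by substituting the walks of the $p^i$ for the variables. For surjectivity, start from any $p$ with pattern $\pi$ and change one $p^i$ at a time. We must show that replacing $p^i$, walk by walk, with a path system $q$ of the same type in $(A_i,\partial A_i)$ gives a path system with pattern $\pi$.

Removing the edges of $A_i$ from $p$ leaves disjoint \emph{outer} walks of positive length. These alternate with the walks of $p^i$, which they meet only at the \emph{junctions} where one follows the other. The junctions lie in $\partial A_i$, so they are also the corresponding endpoints of $q$, and the replacement produces walks.

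A vertex that lies on $q$ and on an outer walk belongs to $\partial A_i$. As $q$ and $p^i$ have the same type, it also lies on $p^i$, so it is a junction. Hence the new walks are self-avoiding and disjoint. Their endpoints in $T$, the words $\alpha_j$ and the systems $p^{i'}$ with $i'\ne i$ are unchanged.
\end{proof}

\section{The generating function}\label{sec:gf}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:cones} the sizes of the ends are bounded, so Section~\ref{sec:systems} applies. Let $f_\nu(z)$ count the members of $\Pcal(\nu)$ by their total number of edges. Then $F_{\SAW,o}$ is the sum of the $f_\nu$ over the states of the root region. If $\abs\pi\ge1$ denotes the number of edges in the pattern $\pi$, then Lemma~\ref{lem:exchange} gives
\[
f_\nu=\sum_{\pi\in\Pi(\nu)}z^{\abs\pi}\prod_{i\in I}f_{\nu_i},
\]
where $I$ and the $\nu_i$ are those of $\pi$.

This is a finite system $f=zQ(z,f)$, where $Q$ is a vector of polynomials over $\Z$. Its Jacobian with respect to $f$ is $\mathrm{Id}-z\,\partial Q/\partial f$, whose determinant at the solution lies in $1+z\Z[[z]]$ and so is non-zero. By the Jacobian criterion \cite[Chapter~VIII, \S5]{Lang}, all $f_\nu$ are algebraic over $\Q(z)$, and therefore so is $F_{\SAW,o}$.

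If $\mu(G)\neq0$, then $1/\mu(G)$ is the radius of convergence of $F_{\SAW,o}$, and by Pringsheim's theorem it is a singularity. It is therefore a zero of the leading coefficient or of the discriminant of the minimal polynomial of $F_{\SAW,o}$, taken with coefficients in $\Q[z]$. Hence $\mu(G)$ is algebraic.
\end{proof}

\section{The language of self-avoiding walks}

\subsection{From small ends to a grammar}\label{sec:upper}

As in \cite{LL}, this direction holds in a slightly stronger form.

\begin{thm}\label{thm:upper}
Let $G$ have a quasi-transitive edge-labelling, and let every end have size at most $m$, where $m\ge1$. Then $L_{\SAW,o}$ has a $\lceil m/2\rceil$-multiple context-free grammar. If the labelling is deterministic, this grammar is unambiguous.
\end{thm}

\begin{proof}
The non-terminals are the states and a start symbol $\nu_0$. By \eqref{eq:rank} their ranks are at most $\lceil m/2\rceil$. For each state $\nu$ of the root region take the rule $\nu_0(\xi)\leftarrow\nu(\xi)$. For each state $\nu$ and each pattern in $\Pi(\nu)$ take the rule
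\[
\nu\bigl(\ell(\alpha_1),\dots,\ell(\alpha_r)\bigr)\leftarrow\bigl(\nu_i(\xi_{i,1},\dots,\xi_{i,r_i})\bigr)_{i\in I},
\]
where $r_i$ is the rank of $\nu_i$, and $\ell$ replaces edges by their labels and keeps the variables.

Each $p^i$ has fewer edges than $p$. So taking patterns recursively assigns to every $p\in\Pcal(\nu)$ a derivation tree with head $\nu$, and this tree derives $(\ell(p_1),\dots,\ell(p_r))$. By Lemma~\ref{lem:exchange} and induction on the height, every derivation tree with head $\nu$ arises in this way. Thus the grammar generates $L_{\SAW,o}$. For a deterministic labelling a word determines its walk, and hence its derivation tree.
\end{proof}

\subsection{From a grammar to small ends}\label{sec:lower}

From now on the labelling is deterministic, and nothing is assumed about the ends. Of the earlier results we use only Lemma~\ref{lem:sep}.

\begin{thm}\label{thm:lower}
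If $L_{\SAW,o}$ is a $k$-MCFL, then every end of $G$ has size at most $2k$.
\end{thm}

We begin with a language that is not a $k$-MCFL. The result and the idea of its proof are due to Lehner and Lindorfer \cite{LL2}.

\begin{lem}\label{lem:letters}
If $\{a_1^{s_1}\cdots a_m^{s_m}: s_1\ge\dots\ge s_m\ge0\}$ is a $k$-MCFL, then $m\le2k$.
\end{lem}

\begin{proof}
Take a grammar as in \ref{M1}, with $N$ non-terminals. Let $n$ exceed the total length of every tuple derived by a tree of height at most $N$. Take a derivation tree of $w=a_1^n\cdots a_m^n$ with as few vertices as possible. Its height exceeds $N$, so it has nested subtrees $\Delta'\subsetneq\Delta$ with the same head, where $\Delta$ has height at most $N$.

Let $\delta_i\ge0$ be the number of letters $a_i$ derived by $\Delta$ minus the number derived by $\Delta'$. Replacing $\Delta$ by $\Delta'$, or $\Delta'$ by a copy of $\Delta$, gives words of the language with letter counts $(n-\delta_i)_i$ and $(n+\delta_i)_i$. Both sequences are non-increasing, so all $\delta_i$ are equal. By minimality of the tree they are not zero. Hence every letter occurs in one of the at most $k$ words derived by $\Delta$. These are factors of $w$ shorter than $n$, so each contains at most two different letters.
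\end{proof}

For $\tau\in\Gamma$, a \emph{$\tau$-line} is a double ray $(v_i)_{i\in\Z}$ with $\tau v_i=v_{i+c}$ for some $c\ge1$ and all $i$. A finite set $S$ \emph{cuts} a double ray if the two tails lie in different components of $G-S$.

If a $\tau$-line exists, then $\langle\tau\rangle$ is infinite cyclic and acts freely. So there is a \emph{height function} $h\colon V(G)\to\Z$ with $h(\tau v)=h(v)+1$: set $h=0$ on one vertex from each orbit. Given disjoint $\tau$-lines, we can include one period of each among these vertices. Then $h$ is non-decreasing along each line.

The next lemma is a version of a theorem of Halin \cite[Theorem~9]{Halin73}; compare also \cite[Section~3]{LW}.

\begin{lem}\label{lem:lines}
Let $P$ be a $\tau$-line that is not cut by any set of fewer than $m$ vertices. Then, for some $n\ge1$, there are $m$ disjoint $\tau^n$-lines in $G$.
\end{lem}

\begin{proof}
A \emph{strip} is a connected $\tau$-invariant subgraph $H\supseteq P$ on whose vertices $\langle\tau\rangle$ has finitely many orbits. For example, $P$ is a strip. In a strip each height occurs finitely often, heights change by a bounded amount along edges, and all vertices are within bounded distance of $P$. In particular some finite set cuts $P$ in $H$. The least size $w$ of such a set is the \emph{width} of $H$.

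The cutting sets of size $w$ are minimal separators of $H$. By Lemma~\ref{lem:sep}, applied to $H$ and $\langle\tau\rangle$, they form finitely many orbits. Suppose that $w<m$. For one set $S$ from each orbit, add to $H$ a path in $G-S$ joining the two tails of $P$, together with all its $\langle\tau\rangle$-translates. The result is a strip of larger width. Hence there is a strip $H$ of width $w\ge m$.

Let $S$ cut $P$ in $H$, with $\abs S=w$, and let $C$ be the component of $H-S$ containing the forward tail of $P$. It contains all sufficiently high vertices of $H$ and no sufficiently low ones. So $\sigma(C\cup S)\subseteq C$ for some positive power $\sigma$ of $\tau$.

The sets $X=V(H)\setminus C$ and $Y=\sigma(C\cup S)$ are disjoint, and each contains a tail of $P$. By Menger's theorem $H$ contains $w$ disjoint paths from $X$ to $Y$ with no inner vertices in $X\cup Y$. Each starts in $S$, ends in $\sigma S$, and lies in $C\setminus\sigma C$ apart from its first vertex. Thus the paths match $S$ with $\sigma S$. The sets $\sigma^j(C\setminus\sigma C)$, $j\in\Z$, are disjoint, so the $\langle\sigma\rangle$-translates of the paths join up into $w$ disjoint double rays. These are permuted by $\sigma$, and are therefore $\sigma^{w!}$-lines.
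\end{proof}

We now wind a spiral through these lines, following the idea of \cite{LW,LL}.

\begin{lem}\label{lem:spiral}
If $G$ contains $m=2k+1$ disjoint $\tau$-lines for some $\tau\in\Gamma$, then $L_{\SAW,o}$ is not a $k$-MCFL.
\end{lem}

\begin{proof}
Number the lines $R_1,\dots,R_m$ so that, when each is contracted to a vertex, their distances from $R_m$ are non-increasing. For $j\ge i$, a shortest path from $R_j$ to $R_m$ in the contracted graph avoids $R_1,\dots,R_{i-1}$. Hence $R_i,\dots,R_m$ lie in one component $G_i$ of $G-(R_1\cup\dots\cup R_{i-1})$. The graphs $G=G_1\supseteq\dots\supseteq G_m$ are $\tau$-invariant. Put $\varepsilon_i=(-1)^{i-1}$. We claim that there are rays $Q_1,\dots,Q_m$ such that
\begin{enumerate}[label=(\alph*)]
\item $Q_1$ starts at $o$, and for $i>1$ the ray $Q_i$ starts in $R_{i-1}$ and otherwise lies in $G_i$;
\item $Q_i$ meets $R_{i+1}$ if $i<m$;
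\item $Q_i$ ends with a tail of $R_i$, traversed in the direction of $\tau^{\varepsilon_i}$.
\end{enumerate}
Start at $o$ if $i=1$. Otherwise start with an edge from $R_{i-1}$ to $G_i$, which exists because $G_{i-1}$ is connected. If $i=m$, take a shortest path in $G_m$ to $R_m$ and then follow $R_m$. If $i<m$, take a shortest path in $G_i$ to $R_{i+1}$, and fix a shortest path $Z$ in $G_i$ from $R_{i+1}$ to $R_i$. For large $j$, neither $\tau^{\varepsilon_ij}Z$ nor the tail of $R_i$ that follows it in the direction of $\tau^{\varepsilon_i}$ meets the path built so far. Continue along $R_{i+1}$, then $\tau^{\varepsilon_ij}Z$, then this tail. This proves the claim.

Translating $Q_2,\dots,Q_m$ in turn by powers of $\tau$, we may assume that the first vertex $q_i$ of $Q_{i+1}$ lies on the tail of $Q_i$ from (c). Let $q_m$ be any vertex on the corresponding tail of $Q_m$, and let $X_i$ be the initial segment of $Q_i$ ending at $q_i$. Take a height function $h$ that is non-decreasing along all the lines. After adding a constant, $0\le h<N$ on $X_1\cup\dots\cup X_m$ for some $N$. Replacing $\tau$ by $\tau^N$ and $h$ by $\lfloor h/N\rfloor$, we may assume that $h=0$ on every $X_i$.

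Let $x_i$ be the label of $X_i$, and let $y_i$ be the label of the walk along $R_i$ from $q_i$ to $\tau^{\varepsilon_i}q_i$. Given positive integers $n_1,\dots,n_m$, put $t_1=0$ and $t_{i+1}=t_i+\varepsilon_in_i$. The word
\begin{equation}\label{eq:word}
x_1y_1^{n_1}x_2y_2^{n_2}\cdots x_my_m^{n_m}
\end{equation}
is the label of the walk $W=W_1\cdots W_m$ from $o$, where $W_i$ is the initial segment of the ray $\tau^{t_i}Q_i$ ending at $\tau^{t_{i+1}}q_i$. The SAW $W_i$ consists of $\tau^{t_i}X_i$, which lies at height $t_i$, followed by a segment $Y_i$ of $R_i$ from height $t_i$ to height $t_{i+1}$.

Suppose that $n_1>\dots>n_m$, and let $i<m$. The vertices that $W$ visits after $W_i$ have heights in the closed interval between $t_{i+1}$ and $t_{i+2}$, which does not contain $t_i$. So they avoid $\tau^{t_i}X_i$. By (a) they lie in $G_{i+1}$, so they also avoid $Y_i$. Thus $W$ is self-avoiding.

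Suppose instead that $n_{i+1}>n_i$ for some $i$. Then $t_i$ lies strictly between $t_{i+1}$ and $t_{i+2}$, so $Y_{i+1}$ contains all vertices of $R_{i+1}$ of height $t_i$. By (b), one of them was already visited by $\tau^{t_i}X_i$. Thus $W$ is not self-avoiding.

Now take $n_i=2s_i+m+1-i$ with $s_i\ge0$. Consecutive $n_i$ are never equal, so the word \eqref{eq:word} lies in $L_{\SAW,o}$ if and only if $s_1\ge\dots\ge s_m$. Define a homomorphism $\varphi$ by $\varphi(b_i)=x_iy_i^{m+1-i}$ and $\varphi(a_i)=y_i^2$. Erasing the letters $b_i$ from
\[
\varphi^{-1}(L_{\SAW,o})\cap b_1a_1^*\cdots b_ma_m^*
\]
gives the language of Lemma~\ref{lem:letters}. Since $m>2k$, \ref{M2} shows that $L_{\SAW,o}$ is not a $k$-MCFL.
\end{proof}

It remains to pass from periodic lines to arbitrary ends. Pumping was used in \cite[Lemma~4.3]{LW} to produce some periodic ray. We apply it to a sublanguage, so that the periodic ray inherits a local property of a given geodesic.

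\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call a minimal separator \emph{small} if it has at most $2k$ vertices, and let $D$ bound the diameters of the small separators. Put $M=(2k+2)(D+1)$. A \emph{crossing} is a SAW with at most $M$ vertices whose first $D+1$ vertices are separated from its last $D+1$ vertices by a small separator. Being a crossing is a $\Gamma$-invariant property.

\emph{Step 1: every $\tau$-line $P$, for any $\tau\in\Gamma$, contains a crossing.}
By Lemmas~\ref{lem:lines} and~\ref{lem:spiral}, $P$ is cut by at most $2k$ vertices, and hence by a small separator $S$. Deleting $S$ breaks $P$ into at most $2k+1$ segments. Call a segment \emph{long} if it has more than $D$ vertices. The first and last segments are long and lie in different components of $G-S$. So there are two long segments in different components with no long segment between them. At most $2k(D+1)$ vertices of $P$ lie between these two, and adding $D+1$ vertices on either side gives a crossing.

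\emph{Step 2: every tail of every ray $R$ from $o$ contains a crossing.}
Suppose that $R$ contains no crossing after its first $n$ steps. The labels of all walks from $o$ with this property form a regular language: an automaton only has to count the first $n$ steps and remember the $\Gamma$-orbit of the subwalk on the last $M$ vertices. By \ref{M2}, the intersection $L'$ of this language with $L_{\SAW,o}$ is a $k$-MCFL. It is infinite, because of $R$, and closed under taking non-empty prefixes. So by \ref{M3} there are words $x$ and $y$, with $y$ non-empty, such that $xy^j\in L'$ for all $j\ge1$.

The infinite word $xyyy\cdots$ therefore labels a ray $R'$ from $o$ with no crossing after its first $n$ steps. For some $i<j$, an element $\tau\in\Gamma$ maps the vertex reached after $xy^i$ to the vertex reached after $xy^j$. By determinism, $\tau$ shifts a tail of $R'$ forward along itself, and the translates of this tail form a $\tau$-line. By Step~1 this line contains a crossing. A high power of $\tau$ moves the crossing into $R'$ beyond its first $n$ steps, a contradiction.

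\emph{Step 3: every end $\omega$ has size at most $2k$.}
By \ref{G3} there is a geodesic ray $R=(v_0,v_1,\dots)$ in $\omega$ with $v_0=o$. Given $n$, Step~2 provides a crossing $(v_a,\dots,v_b)$ with $a\ge n$. Its small separator $S$ contains some $v_t$ with $a+D<t<b-D$. As $S$ has diameter at most $D$, all its vertices have distance strictly between $a$ and $b$ from $o$. So $S$ avoids the ball $B(o,a)$ and the tail $(v_b,v_{b+1},\dots)$, and it separates these two connected sets. Every ray of $\omega$ that starts in $B(o,n)$ therefore meets $S$. Since $n$ was arbitrary, $\omega$ contains at most $2k$ disjoint rays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lang}]
Part (i) is Theorem~\ref{thm:upper} with $m=2k$ together with Theorem~\ref{thm:lower}. Part (ii) follows from (i), because by Lemma~\ref{lem:cones} the ends have bounded size as soon as they are all thin.
\end{proof}

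\end{document}
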